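\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb}

\def\OO{{\mathcal O}}
\def\Q{\mathbb Q}
\def\hn{\mathop{\rm HN}\nolimits}
\def\spec{\mathop{\rm Spec}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\rem{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}
\def\pf{\noindent{\bf Proof} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\baselineskip=16pt

\centerline{\Large\bf A Short Construction of the}
\smallskip
\centerline{\Large\bf Schematic Harder-Narasimhan Strata}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of Nitsure, the locus where a flat family of pure sheaves
has a given Harder-Narasimhan type is a locally closed subscheme of the
base, universal for the existence of a relative Harder-Narasimhan
filtration of that type.

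We give a simpler proof, in the same generality. Its starting point is
that extending scalars to an algebra of dimension $n$ over the ground
field, and then restricting them, turns a sheaf into a sum of $n$ copies
of itself. The proof needs no deformation theory, no Harder-Narasimhan
polygons, and no semicontinuity theorem for the type.

Semicontinuity, which was an input to the original proof, is obtained
as a corollary.
\end{abstract}

\centerline{2020 Math. Subj. Class. : 14D20, 14D23, 14F06.}

\bigskip

\noindent{\large\bf 1. Introduction}

\medskip

Consider a projective morphism $X\to S$ with $S$ locally noetherian, a
relatively ample line bundle $\OO_X(1)$, and an $S$-flat coherent sheaf
$E$ on $X$ whose fibers $E_s$ are pure. The points where $E_s$ has a
given Harder-Narasimhan (HN) type $\tau$, for Gieseker semistability,
form a subset $|S|^{\tau}(E)$ of $S$. Nitsure [Ni 2, Theorem 5] showed
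that this subset underlies a locally closed subscheme, through which a
morphism $T\to S$ factors exactly when $E_T$ has a relative HN
filtration of type $\tau$. He deduced that the sheaves of type $\tau$
form an Artin stack.

His proof orders the types by their polygons, and uses the Gieseker
analogue of Shatz's semicontinuity theorem [Sh] to pass to the open set
where the type is at most $\tau$. Over that set, the projection from a
Quot scheme is shown to be injective, trivial on residue fields, and
unramified, the last by deformation theory. The argument is then
repeated for the quotient family, with the bound on polygons carried
through an induction. The proofs of the analogous theorems in [G-N 1]
and [FH] likewise go through semicontinuity and first-order deformations.

This note replaces these steps by two observations about the scheme
$Z\to S$ of all flags in $E$ with the Hilbert polynomials listed in $\tau$.

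(i) If $E_s$ has type $\tau$ and $B$ is a local $k(s)$-algebra of finite
dimension $n$, then a $B$-valued point of $Z_s$ gives a flag in
$E_s^{\oplus n}$ with Hilbert polynomials $n\tau$. The inequality
defining semistability allows only one such flag. This gives
$Z_s=\spec k(s)$ at one stroke.

(ii) No other fiber of $Z$ needs to be examined. By properness, $Z\to S$
is then a closed embedding over some neighbourhood of $|S|^{\tau}(E)$,
and we never need to know which neighbourhood. So polygons and
semicontinuity drop out.

Apart from basic scheme theory, we quote three textbook facts, all of
which [Ni 2] also assumes. They are the existence and uniqueness of the
HN filtration over a field, the existence of proper Quot schemes, and
the openness of semistability. Section 2 states them and proves the
lemma behind (i). Section 3 proves the main theorem
(Theorem \ref{main}). Section 4, which is not needed for that proof,
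deduces semicontinuity.

The idea of finding the stratum inside a Quot scheme, and of embedding it
by Nakayama's lemma, is taken from [Ni 2]. A generic version of it is in
[Hu-Le, Theorem 2.3.2]. Flag schemes were applied to HN strata by Drezet
and Le Potier [D-LP] (see also [Hu-Le, 2.A]), and to the schematic
strata of parabolic bundles by Fernandez Herrero [FH]. Representing the
filtrations first and studying the map to the base afterwards is also
the approach of [G-N 2] and [Ha]. The case $B=k$ of Lemma \ref{rigid} is
classical. Lemma \ref{fields} goes back to Langton [La], and its
reduction to finite extensions is a known device; compare the treatment
of field extensions in [BLMNPS]. What I have not seen elsewhere is the
use of (i), with $B$ not necessarily reduced, and of (ii) to prove the
theorem.

\bigskip

\bigskip

\noindent{\large\bf 2. The Harder-Narasimhan filtration and change of scalars}

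\medskip

Polynomials in $\Q[\lambda]$ are ordered by their values at large
integers. Fix $d\ge 0$. For $f$ of degree at most $d$, let $r(f)$ be
$d!$ times the coefficient of $\lambda^d$. A {\bf type} (of dimension
$d$) is a sequence $\tau=(f_1,\ldots,f_{\ell})$ of numerical polynomials
such that, with $f_0=0$, each $f_i-f_{i-1}$ has degree $d$ and positive
leading coefficient, and the polynomials
$$p_i=\frac{f_i-f_{i-1}}{r(f_i-f_{i-1})}$$
satisfy $p_1>\ldots>p_{\ell}$.

Let $Y$ be a polarized projective scheme over a field $k$. Sheaves and
subsheaves are understood to be coherent. For a sheaf $M$ on $Y$ of
dimension at most $d$, write $P(M)$ for its Hilbert polynomial and put
$r(M)=r(P(M))\ge 0$. Both are additive in exact sequences, and $P(M)>0$
unless $M=0$. If $M$ has dimension $d$, its {\bf reduced polynomial} is
$p(M)=P(M)/r(M)$, and $M$ is {\bf semistable} if
$$P(N)\le r(N)\,p(M)\quad\mbox{for every subsheaf } N\subset M.$$
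Equivalently, the opposite inequality holds for every quotient $N$ of
$M$. The condition forces $M$ to be {\bf pure}, that is, to have no
nonzero subsheaf of smaller dimension, so this is the usual notion of
Gieseker semistability.

Here are the three facts that we quote. In (B) and (C), $X\to S$ is any
projective morphism to a locally noetherian scheme, equipped with a
relatively ample line bundle, and $E$ is a coherent sheaf on $X$.

\medskip

\noindent{\bf (A)} ([Hu-Le, Theorem 1.3.4]) {\it A pure sheaf $M$ of
dimension $d$ on $Y$ has exactly one filtration
$0=\hn_0(M)\subset\ldots\subset\hn_{\ell}(M)=M$ whose graded pieces are
semistable of dimension $d$ with strictly decreasing reduced polynomials.}

\medskip

\noindent{\bf (B)} (Grothendieck; see [Ni 1] or [A-K, Theorem 2.6])
{\it For $g\in\Q[\lambda]$, the functor which sends an $S$-scheme $T$ to
the set of finitely presented $T$-flat quotients of $E_T$ with Hilbert
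polynomial $g$ on all fibers is represented by a proper $S$-scheme
$Quot^{\,g}(E)$.}

\medskip

\noindent{\bf (C)} ([Hu-Le, Proposition 2.3.1]) {\it If $E$ is $S$-flat,
then the set of $s\in S$ for which $E_s$ is semistable is open.}

\medskip

Statements (B) and (C) are local on $S$ and allow $\OO_X(1)$ to be
replaced by a power, so they follow from their usual forms with $S$
noetherian and $\OO_X(1)$ very ample. The filtration in (A) is the
{\bf HN filtration} of $M$. The polynomials $P(\hn_i(M))$, for
$1\le i\le\ell$, form its {\bf HN type} $\hn(M)$.

\rem\label{ineq}
Suppose that $M$ has a finite filtration whose graded pieces are
semistable of dimension $d$, and let $p\in\Q[\lambda]$.

(a) If all the pieces have reduced polynomial $\le p$, then
$P(N)\le r(N)p$ for every subsheaf $N$ of $M$.

(b) If all the pieces have reduced polynomial $\ge p$, then
$P(N)\ge r(N)p$ for every quotient $N$ of $M$.

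\noindent Indeed, the pieces of the induced filtration of $N$ are
subsheaves, respectively quotients, of those of $M$. Add up the
resulting inequalities.

\rem\label{scalars} {\bf (Restriction of scalars)}
Let $B$ be a local $k$-algebra of finite dimension $n$, with residue
field $K$. A sheaf on $Y_B$ can be viewed as a sheaf on $Y$ by direct
image along the finite morphism $Y_B\to Y$. This operation is exact and
faithful, and it turns the pullback $M_B$ of a sheaf $M$ on $Y$ into
$M^{\oplus n}$.

{\it If $G$ is a $B$-flat sheaf on $Y_B$ whose fiber $G\otimes_BK$ has
Hilbert polynomial $f$ on $Y_K$, then $G$ has Hilbert polynomial $nf$ on
$Y$.} For, tensoring $G$ with a composition series of $B$ filters it by
$n/[K:k]$ copies of $G\otimes_BK$, and each copy has Hilbert polynomial
$[K:k]f$ on $Y$.

\medskip

The next lemma is the heart of the proof.

\begin{lemma}\label{rigid}
Let $M$ be a pure sheaf on $Y$ of type $(f_1,\ldots,f_{\ell})$, let $B$
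be a finite local $k$-algebra, and let $0<i<\ell$. If $G\subset M_B$ is
a $B$-flat subsheaf whose fiber has Hilbert polynomial $f_i$, then
$G=\hn_i(M)_B$.
\end{lemma}

\pf Put $n=\dim_kB$ and $F=\hn_i(M)_B$, and view all sheaves on $Y$. By
Remark \ref{scalars} we have $P(F)=nf_i=P(G)$. Hence
$$F/(F\cap G)\qquad\mbox{and}\qquad G/(F\cap G)$$
have the same Hilbert polynomial, say $h$. The first is a quotient of
$\hn_i(M)^{\oplus n}$, and the second is a subsheaf of
$(M/\hn_i(M))^{\oplus n}$. So Remark \ref{ineq} gives
$$r(h)\,p_i\ \le\ h\ \le\ r(h)\,p_{i+1}.$$
As $p_i>p_{i+1}$ and $r(h)\ge 0$, this forces $r(h)=0$, and then $h=0$.
Thus $F=F\cap G=G$. \qed

The same two remarks take care of arbitrary field extensions.

\begin{lemma}\label{fields}
Let $K/k$ be a field extension. A sheaf $M$ of dimension $d$ on $Y$ is
semistable if and only if $M_K$ is. If $M$ is pure, then so is $M_K$,
and $\hn(M_K)=\hn(M)$.
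\end{lemma}

\pf A subsheaf which destabilizes $M$ pulls back to one which
destabilizes $M_K$. Conversely, let $M$ be semistable and let
$N\subset M_K$. The $k$-scheme $Quot^{\,P(M)-P(N)}(M)$ is nonempty and
of finite type, so it has a point over an extension of $k$ of some
finite degree $n$. By Remark \ref{scalars}, the kernel of the
corresponding quotient is a subsheaf of $M^{\oplus n}$ with Hilbert
polynomial $nP(N)$. Hence $P(N)\le r(N)p(M)$ by Remark \ref{ineq}(a).
For the last assertion, apply this to the graded pieces of the HN
filtration of $M$, and note that an extension of pure sheaves of
dimension $d$ is pure. \qed

\bigskip

\noindent{\large\bf 3. The HN strata as subschemes}

\medskip

We first record a criterion for embeddings which involves a single fiber.

\begin{lemma}\label{embed}
Let $\pi:Z\to S$ be proper, with $S$ locally noetherian. Let $s\in S$
and $k=k(s)$. Suppose that the $k$-scheme $Z_s$ has exactly one
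$B$-valued point for each finite local $k$-algebra $B$. Then $\pi$ is a
closed embedding over an open neighbourhood of $s$.
\end{lemma}

\pf Let $z$ be the $k$-valued point of $Z_s$. Every $B$-valued point
factors through $z$. Letting $B$ run over the finite extensions of $k$,
we see that $z$ is the only closed point of $Z_s$. Being of finite type
over $k$, the scheme $Z_s$ is therefore itself the spectrum of a finite
local $k$-algebra. So its identity map factors through $z$, which means
that $Z_s=\spec k$.

We may assume that $S=\spec A$. Let $W\subset Z$ be an affine open
neighbourhood of $z$. The closed set $\pi(Z-W)$ does not contain $s$.
After replacing $S$ by a principal open neighbourhood of $s$, we
therefore have $Z=W=\spec C$, and $C$ is a finite $A$-module by
properness. As $C\otimes_Ak=k$, the cokernel of $A\to C$ vanishes near
$s$ by Nakayama's lemma. \qed

Now let $X/S$ be as in (B), let $E$ be an $S$-flat coherent sheaf on
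$X$, and let $\tau=(f_1,\ldots,f_{\ell})$ be a type. A {\bf $\tau$-flag}
over an $S$-scheme $T$ is a filtration
$$0=F_0\subset F_1\subset\ldots\subset F_{\ell}=E_T$$
by coherent subsheaves such that each $F_i/F_{i-1}$ is $T$-flat, with
Hilbert polynomial $f_i-f_{i-1}$ on all fibers. (If $T$ is not locally
noetherian, read `finitely presented' for `coherent'.) Each $F_i$ is
then $T$-flat with Hilbert polynomial $f_i$. By flatness of the graded
pieces, $\tau$-flags pull back to $\tau$-flags. A {\bf relative HN
filtration of type $\tau$} is a $\tau$-flag which induces the HN
filtration on every fiber $E_t$. Since $p_1>\ldots>p_{\ell}$, this just
means that all the sheaves $(F_i/F_{i-1})_t$ are semistable.

\begin{theorem}\label{main} {\bf (Main Theorem; Nitsure)}
Let $S$ be locally noetherian, $X\to S$ projective, and $\OO_X(1)$
relatively ample. Let $E$ be an $S$-flat coherent sheaf on $X$ with pure
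fibers, and let $\tau=(f_1,\ldots,f_{\ell})$ be a type.

\noindent{\rm (1)} The set $|S|^{\tau}(E)=\{s\in S : \hn(E_s)=\tau\}$
underlies a unique locally closed subscheme $S^{\tau}(E)\subset S$ such
that the morphisms $T\to S$ which factor through $S^{\tau}(E)$ are
exactly those for which $E_T$ has a relative HN filtration of type $\tau$.

\noindent{\rm (2)} The sheaf $E$ has at most one relative HN filtration.

\noindent{\rm (3)} If $T$ is a locally noetherian $S$-scheme, then
$T^{\tau}(E_T)=T\times_SS^{\tau}(E)$ as subschemes of $T$.
\end{theorem}

\pf {\it The scheme of flags.} The $\tau$-flags are represented by a
proper $S$-scheme $\pi:Z\to S$, the usual tower of Quot schemes.
Namely, let $Z_{\ell}\subset S$ be the open and closed subscheme where
$P(E_s)=f_{\ell}$, and let $F_{\ell}$ be the restriction of $E$ over it.
For $i=\ell,\ldots,2$, let $Z_{i-1}=Quot^{\,f_i-f_{i-1}}(F_i)$ over
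$Z_i$, and let $F_{i-1}$ be the kernel of the universal quotient. Being
the kernel of a surjection of flat sheaves, $F_{i-1}$ is flat and
commutes with base change. Take $Z=Z_1$.

By (C), the points at which all graded pieces of the universal flag are
semistable form an open subscheme $H\subset Z$. By Lemma \ref{fields}, a
morphism $T\to Z$ lands in $H$ exactly when the corresponding flag has
semistable graded pieces on every fiber. Thus
$$\mathop{\rm Hom}\nolimits_S(T,H)=
\{\mbox{relative HN filtrations of $E_T$ of type $\tau$}\}.\eqno(*)$$
Moreover, $\pi(H)=|S|^{\tau}(E)$. Indeed, if $E_s$ has type $\tau$, then
its HN filtration is a point of $H$ over $s$. Conversely, if $z\in H$
lies over $s$, then $E_s\otimes_{k(s)}k(z)$ has type $\tau$, and hence
so does $E_s$ by Lemma \ref{fields}.

\medskip

\noindent{\it The embedding.} Let $s\in|S|^{\tau}(E)$ and let $B$ be a
finite local $k(s)$-algebra. By Lemma \ref{rigid} there is exactly one
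$\tau$-flag over $B$, the pullback of the HN filtration of $E_s$. So
Lemma \ref{embed} applies at $s$. Let $U$ be the union of the
neighbourhoods it provides, as $s$ runs over $|S|^{\tau}(E)=\pi(H)$.
Then $H\to S$ is the composite
$$H\ \hookrightarrow\ \pi^{-1}(U)\ \hookrightarrow\ U\ \hookrightarrow\ S$$
of an open, a closed and an open embedding. It thus identifies $H$ with
a locally closed subscheme $S^{\tau}(E)$ of $S$, whose underlying set is
$|S|^{\tau}(E)$.

\medskip

\noindent{\it Conclusion.} The universal property in (1) now follows
from $(*)$. Two subschemes with this property factor through each other,
so they are equal. As $H\to S$ is an embedding, the set $(*)$ has at
most one element, which gives (2), the type being determined by the
fibers. In (3), the sheaf $E_T$ has pure fibers by Lemma \ref{fields},
and both subschemes have the universal property of (1) for $E_T$. \qed

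\begin{corollary}{\bf (Reduced base)}
If moreover $S$ is reduced and every $E_s$ has type $\tau$, then $E$ has
exactly one relative HN filtration.
\end{corollary}

\pf A subscheme of a reduced scheme which contains all its points is the
whole scheme. \qed

\bigskip

\noindent{\large\bf 4. Semicontinuity of the HN type}

\medskip

The application to moduli stacks in [Ni 2, Section 4] relies on the
statement of Theorem \ref{main} and not on its proof, so we do not repeat
it. We show instead how to recover the semicontinuity theorem that we
have avoided. The argument is the familiar one by constructibility and
specialization, as in [Sh] and [G-N 1].

For a type $\tau$, put $r_i=r(f_i)$. Its {\bf polygon} $h_{\tau}$ is the
$\Q[\lambda]$-valued function on the integers $0\le a\le r_{\ell}$ which
interpolates linearly between the values $h_{\tau}(r_i)=f_i$. As the
slopes $p_i$ decrease, we have
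$$h_{\tau}(a)=\min_{1\le i\le\ell}\,\bigl(f_i+(a-r_i)p_i\bigr).$$
Write $\alpha\le\tau$ if $h_{\tau}$ is defined and at least $h_{\alpha}$
wherever $h_{\alpha}$ is defined. This is a partial order. By concavity
of $h_{\tau}$, it can be tested at the vertices of $h_{\alpha}$, so it
is the order used in [Ni 2].

\begin{corollary}{\bf (Semicontinuity)}
In the situation of Theorem \ref{main}, suppose that all $E_s$ are
nonzero. Then $\{s\in S:\hn(E_s)\le\tau\}$ is open in $S$, and
$S^{\tau}(E)$ is closed in it.
\end{corollary}

\pf Let $M$ be a pure sheaf over a field, of any type
$(g_1,\ldots,g_m)$, with slopes $q_1>\ldots>q_m$. For a subsheaf
$G\subset M$ and $F=\hn_i(M)$, Remark \ref{ineq} gives
$$P(G)-g_i=P(G/(F\cap G))-P(F/(F\cap G))\le\bigl(r(G)-r(g_i)\bigr)q_i.$$
As this holds for all $i$, we get $P(G)\le h_{\hn(M)}(r(G))$.

For a type $\alpha$, let $C^{\alpha}\subset S$ be the image of the
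scheme of $\alpha$-flags. It is closed and contains $|S|^{\alpha}(E)$.
By the inequality just proved, $\alpha\le\hn(E_s)$ for all
$s\in C^{\alpha}$.

We may assume that $S$ is noetherian. The strata are locally closed by
Theorem \ref{main}, so the stratum through the generic point of an
irreducible closed set contains a nonempty open part of that set. By
noetherian induction, only finitely many types occur. The set where
$\hn(E_s)\not\le\tau$ is the union of the $C^{\alpha}$ over the types
$\alpha\not\le\tau$ that occur, so it is closed. Its complement meets
$C^{\tau}$ precisely in $|S|^{\tau}(E)$. \qed

\bigskip

\centerline{\large\bf References}

\bigskip

\parindent 0pt
\parskip 4pt

[A-K] Altman, A. and Kleiman, S. : Compactifying the Picard scheme.
Adv. Math. 35 (1980), 50--112.

[BLMNPS] Bayer, A., Lahoz, M., Macr\`{\i}, E., Nuer, H., Perry, A. and
Stellari, P. : Stability conditions in families. arXiv:1902.08184.

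[D-LP] Drezet, J.-M. and Le Potier, J. : Fibr\'es stables et fibr\'es
exceptionnels sur ${\mathbb P}_2$. Ann. Sci. \'Ecole Norm. Sup. (4) 18
(1985), 193--243.

[FH] Fernandez Herrero, A. : Harder-Narasimhan stratification for the
moduli stack of parabolic vector bundles. arXiv:2101.08871.

[G-N 1] Gurjar, S. and Nitsure, N. : Schematic HN stratification for
families of principal bundles and lambda modules. arXiv:1208.5572.

[G-N 2] Gurjar, S. and Nitsure, N. : Harder-Narasimhan stacks for
principal bundles in higher dimensions and arbitrary characteristics.
arXiv:1605.08997.

[Ha] Halpern-Leistner, D. : Theta-stratifications, Theta-reductive
stacks, and applications. arXiv:1608.04797.

[Hu-Le] Huybrechts, D. and Lehn, M. : {\it The Geometry of Moduli Spaces
of Sheaves.} Aspects of Mathematics 31, Vieweg (1997).

[La] Langton, S.G. : Valuative criteria for families of vector bundles
on algebraic varieties. Ann. of Math. (2) 101 (1975), 88--110.

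[Ni 1] Nitsure, N. : Construction of Hilbert and Quot schemes. In
{\it Fundamental Algebraic Geometry}, Math. Surveys and Monographs 123,
American Math. Soc. (2005).

[Ni 2] Nitsure, N. : Schematic Harder-Narasimhan stratification.
Internat. J. Math. 22 (2011), 1365--1373. (Numbering as in
arXiv:0909.0891.)

[Sh] Shatz, S.S. : The decomposition and specialization of algebraic
families of vector bundles. Compositio Math. 35 (1977), 163--187.

\bigskip

\end{document}
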